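\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proper}{Property}

\begin{document}

\title{On $2$-connected graphs with circumference less than $2k$:\\
a proof of the H\"aggkvist--Jackson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $2$-connected $n$-vertex graph with at least $\max\{2k-1,\frac{n+k}{2}+1\}$ vertices of degree at
least $k$ has a cycle of length at least $\min\{n,2k\}$. This was conjectured by H\"aggkvist and Jackson in 1985, and
neither term of the maximum can be lowered. It sharpens the theorem of Li and Ning, conjectured by Woodall, that
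$\frac n2+k$ such vertices force a cycle of length at least $2k$. We derive the result from a more general bound in
which a vertex of smaller degree may also be counted, at the price of its deficiency.
\end{abstract}

\section{Introduction}

The {\em circumference} $c(G)$ of a graph $G$ is the maximum length of a cycle in $G$. In 1952, Dirac bounded it from
below in terms of the minimum degree.

\begin{thm}[Dirac~\cite{Dirac}]\label{dirac}
If $G$ is a $2$-connected $n$-vertex graph with minimum degree at least $k$, then $c(G)\geq\min\{n,2k\}$.
\end{thm}

Not all vertices need to have large degree. Let $n_k(G)$ be the number of vertices of degree at least $k$ in $G$.
In 1975, Woodall~\cite{Woodall} conjectured that a $2$-connected $n$-vertex graph with $n_k(G)\geq\frac n2+k$ has
circumference at least $2k$. This became one of the fifty unsolved problems in the book of Bondy and Murty~\cite{BM}.
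An early result towards it was the following.

\begin{thm}[H\"aggkvist and Jackson~\cite{HJ}]\label{HJthm}
Let $G$ be a $2$-connected $n$-vertex graph. If $n\leq 3k-2$ and $n_k(G)\geq 2k$, or if $n\geq 3k-2$ and
$n_k(G)\geq n-\frac{k-1}{2}$, then $c(G)\geq 2k$.
\end{thm}

H.~Li~\cite{HLi} showed that Woodall's condition gives $c(G)\geq 2k-13$. The full conjecture was proved by B.~Li and
Ning. They deduced it from a strengthening of the theorem of Erd\H os and Gallai~\cite{EG} on paths with given ends.

\begin{thm}[Li and Ning~\cite{LN}]\label{LNpath}
Let $x,y$ be two vertices of a $2$-connected $n$-vertex graph $G$. If at least $\frac{n-1}{2}$ of the other vertices
have degree at least $k$, then $G$ has an $(x,y)$-path of length at least $k$.
\end{thm}

\begin{thm}[Li and Ning~\cite{LN}]\label{LNcycle}
If $G$ is a $2$-connected $n$-vertex graph with $n_k(G)\geq\frac n2+k$, then $c(G)\geq 2k$.
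\end{thm}

For the corresponding questions without a connectivity assumption, see~\cite{GTH,LMN,Woodall}.

The bound in Theorem~\ref{LNcycle} exceeds the known constructions by about $k/2$. In 1985, H\"aggkvist and Jackson
had already proposed a bound that matches them. Li and Ning left it open~\cite[Conjecture~3]{LN}.

\begin{conj}[H\"aggkvist and Jackson~\cite{HJ}]\label{HJconj}
If $G$ is a $2$-connected $n$-vertex graph with $n_k(G)\geq\max\{2k-1,\frac{n+k}{2}+1\}$, then $c(G)\geq\min\{n,2k\}$.
\end{conj}

In this paper we prove Conjecture~\ref{HJconj} for all $n$ and $k$, in a stronger form where the vertices of degree
$k-1$ also contribute.

The method comes from the work of Kostochka and Luo~\cite{KL} on hypergraphs without long Berge cycles. In the
incidence graph they bound the size of an arbitrary set of vertices in terms of its total {\em deficiency}, the amount
by which the degrees fall short of the target. A bound of this form survives when the graph is split at a cut vertex.
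We use the same device to find long paths through the parts of a graph that hang on a longest cycle.

\section{Notation and results}

\subsection{Graph notation}

Graphs are finite and simple, and parallel edges created by a contraction are merged. A $2$-connected graph has at
least three vertices. A set of vertices is {\em connected} if it is nonempty and induces a connected subgraph. We
identify components with their vertex sets. The {\em inner} vertices of a path are those other than its ends, and
$P[u,v]$ is the subpath of $P$ from $u$ to $v$. We write $G_1+G_2$ for the disjoint union and $G_1\vee G_2$ for the
join of two graphs.

\subsection{Results for long cycles}

The central result of the paper is:

\begin{thm}\label{strong}
Let $k\geq 2$ and let $G$ be a $2$-connected $n$-vertex graph such that
\[
n_{k-1}(G)\geq 2k-1\qquad\text{and}\qquad n_{k-1}(G)+n_k(G)\geq n+k+2 .
\]
Then $c(G)\geq\min\{n,2k\}$.
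\end{thm}

Since $n_{k-1}(G)\geq n_k(G)$, and since the case $k=1$ of the conjecture is trivial, we obtain:

\begin{cor}\label{HJcor}
Conjecture~\ref{HJconj} is true.
\end{cor}

There is also a version for paths.

\begin{cor}\label{pathcor}
Let $k\geq 1$ and let $G$ be a connected $n$-vertex graph with $n_k(G)\geq\max\{2k,\frac{n+k}{2}+1\}$. Then $G$ has a
path on at least $\min\{n,2k+1\}$ vertices.
\end{cor}

\begin{rem}\rm
Each of the following graphs is $2$-connected and has $n\geq 2k$ vertices and circumference $2k-1$. The first two are
due to H\"aggkvist and Jackson~\cite{HJ}.
\begin{enumerate}
\item[(a)] For $k\geq 6$ and $2k\leq n\leq 3k-6$, the graph $K_2\vee(K_{2k-4}+\overline{K}_{n-2k+2})$ has
$n_{k-1}=n_k=2k-2\geq\frac{n+k}{2}+1$. So $2k-1$ cannot be lowered in Theorem~\ref{strong} or in
Conjecture~\ref{HJconj}.
\item[(b)] For $k=2j+1\geq 5$, take $K_{k+1}$ and at least two copies of $K_j\vee\overline{K}_j$, and join two fixed
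vertices of $K_{k+1}$ to all vertices of each $K_j$. This graph has $n_k=\frac{n+k+1}{2}$. So the second term in
Conjecture~\ref{HJconj} is exact for every odd $k\geq 5$ and infinitely many $n$.
\item[(c)] For all $k\geq 3$ and $n\geq 2k$, the graph $K_{k-1}\vee(K_2+\overline{K}_{n-k-1})$ has
$n_{k-1}+n_k=n+k+1$. So the second condition in Theorem~\ref{strong} is exact for all these $k$ and $n$.
\end{enumerate}
The $2$-connected graphs with minimum degree $k-1$ and circumference less than $\min\{n,2k\}$, such as the graph
in~(c), were described by Zhu et al.~\cite{Zhu}. Theorem~\ref{strong} makes no assumption on the minimum degree.
\end{rem}

\subsection{Results for sets with deficiency}

As in~\cite{KL}, the {\em deficiency} of a vertex $v$ of $G$ is $D_G(v)=\max\{0,k-d_G(v)\}$, and for $X\subseteq V(G)$
we put $D(G,X)=\sum_{v\in X}D_G(v)$. Theorem~\ref{strong} follows from the next statement.

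\begin{thm}[Main Theorem]\label{main}
Let $G$ be a $2$-connected $n$-vertex graph with $c(G)<2k$. Let $X\subseteq V(G)$ and $e\in E(G)$, and let $C$ be a
longest cycle among the cycles through $e$. If $X\not\subseteq V(C)$, then
\begin{equation}\label{emain}
2|X|\leq n+c(G)-k+2+D(G,X).
\end{equation}
\end{thm}

In the proofs, the vertices of $X$ are called {\em marked}. The {\em weight} of a vertex $v$ is
\[
w(v)=\begin{cases}1-D_G(v)&\text{if $v$ is marked,}\\ -1&\text{if $v$ is unmarked,}\end{cases}
\]
and $w(U)=\sum_{v\in U}w(v)$. Thus~\eqref{emain} says that $w(V(G))\leq c(G)-k+2$. Weights depend on the graph, on the
marked set and on the {\em parameter} $k$, and we will vary all three. Every vertex has weight at most $1$, and a
nonempty set of nonnegative weight contains a marked vertex.

\section{Proof outline}

After subdividing $e$ we may treat $C$ as a longest cycle. As in the proof of Theorem~\ref{LNcycle} in~\cite{LN}, every
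component of $G-V(C)$ has weight at most $0$. This gives $w(V(G))\leq c(G)$, and we have to save a further $k-2$.
Suppose a component $H$ containing a marked vertex has weight $-t$. We will find segments of $C$ with at least $k-2-t$
vertices in total, each of which has weight at most $0$ together with the components attached to it.

In Section~\ref{spaths} we extend Theorem~\ref{LNpath} to marked sets with deficiency. In Section~\ref{spieces} we use
this to find long paths through a connected set between many pairs of its neighbors. In Section~\ref{smainlemma} we
show that of two segments following neighbors of $H$ on $C$, at most one can have positive weight in the above sense,
provided they are short compared with a path through $H$. In Section~\ref{smain} we choose the segments and prove
Theorem~\ref{main}. Theorem~\ref{strong} and Corollary~\ref{pathcor} are deduced in Section~\ref{slast}.

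\section{Long paths between two given vertices}\label{spaths}

We begin with a standard fact.

\begin{proper}\label{absorb}
Let $F$ be a $2$-connected graph with at least four vertices and let $s\in V(F)$. Then $s$ has a neighbor $u$ such that
contracting $su$ into $u$ gives a $2$-connected graph.
\end{proper}

Indeed, any neighbor of $s$ that is not a cut vertex of $F-s$ will do, and if $F-s$ has a cut vertex, then each of its
end-blocks contains such a neighbor. We call this operation {\em absorbing} $s$. Only neighbors of $s$ lose degree, and
each loses at most $1$. Every path of the new graph lifts to a path of $F$ that has the same ends and is at least as
long.

The case of the next lemma with $w(U)\geq 1$ and no deficiency is essentially Theorem~\ref{LNpath}. We give a complete
proof. The term $\varepsilon$ is needed only for the induction, and all later applications have $\varepsilon=0$.

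\begin{lem}\label{path}
Let $k$ be an integer, let $x,y$ be distinct vertices of a graph $F$ such that $F+xy$ is $2$-connected, and let
$U=V(F)\setminus\{x,y\}$ contain a marked vertex. Let $\varepsilon\in\{0,1\}$, where $\varepsilon=1$ is allowed only if
$x$ has an unmarked neighbor in $U$. Then a longest $(x,y)$-path in $F$ has at least
\[
k-2+\min\{1,\,w(U)+\varepsilon\}
\]
inner vertices.
\end{lem}

\begin{proof}
A longest $(x,y)$-path has an inner vertex. So we may assume $xy\in E(F)$, and the lemma holds for $k\leq 2$. Take a
counterexample with $k+|U|$ minimum. Then $k\geq 3$.

\medskip
{\bf Step 1:} $w(U)+\varepsilon\geq 1$.

Suppose $w(U)+\varepsilon\leq 0$. If some marked vertex of $U$ has positive deficiency, replace $k$ by $k-1$. Otherwise
all marked vertices of $U$ have weight $1$, so $U$ has at least $1+\varepsilon$ unmarked vertices. In this case choose
an unmarked $s\in U$ so that, if $\varepsilon=1$, then $x$ has an unmarked neighbor in $U-s$. Absorb $s$ and replace
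$k$ by $k-1$; no deficiency increases. In both cases the parameter falls by $1$ and the total weight rises by at least
$1$. So minimality gives the required path, a contradiction.

\medskip
By Step 1,
\begin{equation}\label{nopath}
\text{every $(x,y)$-path in $F$ has at most $k-2$ inner vertices.}
\end{equation}
Also $|U|\geq 2$, since otherwise $\varepsilon=0$ and the only vertex of $U$ has degree $2<k$ and weight at most $0$.

\medskip
{\bf Step 2:} $U$ is connected.

Suppose not. If $\varepsilon=1$, add $1$ to the weight of one component of $F[U]$ containing an unmarked neighbor
of $x$. Now some component $U'$ has weight at least $1$, and it contains a marked vertex. The graph $F[U'\cup\{x,y\}]$
is $2$-connected, and applying the lemma to it contradicts~\eqref{nopath}.

\medskip
{\bf Step 3:} $F-x$ is $2$-connected.

Suppose $F-x$ has a cut vertex. By Step 2, $y$ is not a cut vertex of $F-x$, so it lies in a unique block $K$ of $F-x$.
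For a cut vertex $h$ of $F-x$ in $K$, let $U_h$ be the set of vertices that $h$ separates from $y$ in $F-x$. Then
$F_h=F[U_h\cup\{x,h\}]+xh$ is $2$-connected, and the vertices of $U_h$ have the same degrees in $F_h$ as in $F$.

Suppose first that $K$ is a single edge $hy$, so that $U=U_h\cup\{h\}$. If $U_h$ has no marked vertex, then
$1\leq w(h)-|U_h|+\varepsilon$. Hence $|U_h|=1$ and $k\leq d_F(h)\leq 3$, and the path through $U_h$ and $h$
contradicts~\eqref{nopath}. So $U_h$ has a marked vertex. If $h$ is unmarked, then $w(U_h)=w(U)+1\geq 1$. If $h$ is
marked, then $\varepsilon$ is allowed in $F_h$ and $w(U_h)+\varepsilon\geq 0$. In both cases $F_h$ has an $(x,h)$-path
with at least $k-2$ inner vertices, and adding the edge $hy$ contradicts~\eqref{nopath}.

Thus $K$ is $2$-connected, and for each cut vertex $h$ it has an $(h,y)$-path with an inner vertex. If $U_h$ has a
marked vertex and $w(U_h)\geq -1$, then $F_h$ has an $(x,h)$-path through $U_h$ with at least $k-3$ inner vertices. The
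union of the two paths contradicts~\eqref{nopath}. Hence for each cut vertex $h$ in $K$,
\begin{equation}\label{hang}
\text{either $w(U_h)\leq -2$, or $U_h$ consists of one unmarked vertex.}
\end{equation}
Unmark every $h$ with $w(U_h)\leq -2$, and let $w'$ be the weight in $K$ with parameter $k-1$. A vertex $v\in V(K)-y$
that is not a cut vertex has lost at most the neighbor $x$, so $w'(v)\geq w(v)$. A cut vertex that is still marked has
lost at most two neighbors. So by~\eqref{hang}, $w'(h)\geq w(h)+w(U_h)$ for every cut vertex $h$. Fix one cut vertex
$h_0$ in $K$. Then
\[
w'(V(K)\setminus\{h_0,y\})\geq w(U)-w(h_0)-w(U_{h_0})\geq w(U)\geq 0 .
\]
The set $V(K)\setminus\{h_0,y\}$ is nonempty, so it has a marked vertex. By minimality, $K$ has an $(h_0,y)$-path with
at least $k-3$ inner vertices. Together with an $(x,h_0)$-path through $U_{h_0}$, it contradicts~\eqref{nopath}.

\medskip
{\bf Step 4:} The final contradiction.

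Now let $w'$ be the weight in $F-x$ with parameter $k-1$. Then $w'(v)\geq w(v)$ for all $v\in U$. Let $u$ be any
neighbor of $x$ in $U$. Put $\varepsilon_u=1$ if $u$ has an unmarked neighbor in $U$, and $\varepsilon_u=0$ otherwise.
We have
\begin{equation}\label{step}
w(U)-w(u)\leq w'(U-u)\leq w'(U-u)+\varepsilon_u\leq 0 .
\end{equation}
Indeed, if the last inequality fails, then $U-u$ has a marked vertex, and by minimality $F-x$ has a $(u,y)$-path with
at least $k-2$ inner vertices. This contradicts~\eqref{nopath}.

Since $w(U)\geq 0$, \eqref{step} shows that every neighbor of $x$ in $U$ is marked. Hence $\varepsilon=0$ and
$w(U)\geq 1$, and equality holds throughout~\eqref{step}. That is, for every neighbor $u$ of $x$ in $U$,
\[
w(U)=w(u)=1,\qquad \varepsilon_u=0,\qquad w'(v)=w(v)\ \text{ for all } v\in U-u .
\]
A marked vertex $v\in U$ of positive deficiency would therefore be nonadjacent to $x$, and then $w'(v)>w(v)$. So all
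marked vertices of $U$ have weight $1$. As $|U|\geq 2$ and $w(U)=1$, it follows that $|U|\geq 3$ and $U$ has an
unmarked vertex $s$. No vertex of $U$ is adjacent to both $x$ and $s$, because all $\varepsilon_u$ are $0$.

Absorb $s$ in $F-x$. Each vertex of $U-s$ has lost at most $1$ from its degree in $F$. So for a neighbor $u$ of $x$ in
$U$, the set $U\setminus\{u,s\}$ has weight $1$ in the new graph with parameter $k-1$. By minimality and lifting, $F-x$
has a $(u,y)$-path with at least $k-2$ inner vertices, contradicting~\eqref{nopath}.
\end{proof}

\section{Structure of pieces}\label{spieces}

\begin{definition}
A {\bf piece} $(U,A)$ is a graph $F$ whose vertex set is partitioned into a connected set $U$ and an independent set
$A$ of at least two {\bf attachments}, such that every attachment has a neighbor in $U$, and for every $h\in U$ each
component of $F[U]-h$ has a neighbor in $A$. Such a component is a {\bf branch} at $h$. A vertex of $U$ is a {\bf gate}
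if it is the only neighbor of some attachment.
\end{definition}

\begin{definition}
For distinct $a,b\in A$, an {\bf $(a,b)$-ear} is an $(a,b)$-path whose inner vertices lie in $U$. Let $\lambda_U(a,b)$
be the largest number of inner vertices of an $(a,b)$-ear.
\end{definition}

Note that always $\lambda_U(a,b)\geq 1$. If $U$ is a connected set in a $2$-connected graph and at least two vertices
lie outside $U$, then the edges meeting $U$ form a piece. Its attachments are the neighbors of $U$ outside $U$, and the
vertices of $U$ keep their degrees.

\subsection{Lemmas for induction}

The following facts are immediate from the definitions.

\begin{proper}\label{branch}
Let $B$ be a branch at $h$ in a piece $(U,A)$, and let $A_B$ be the set of attachments with a neighbor in $B$.
\begin{enumerate}
\item[(i)] The set $U\setminus B$ is connected.
\item[(ii)] The edges meeting $B$ form a piece $(B,A_B\cup\{h\})$. Each of its branches that is not adjacent to $h$ is
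also a branch of $(U,A)$.
\item[(iii)] Contracting $B\cup\{h\}$ into $h$ gives a piece with the same attachments. The vertices of
$U\setminus(B\cup\{h\})$ keep their degrees, the gates outside $B$ remain gates, and no value $\lambda(a,b)$ increases.
\end{enumerate}
\end{proper}

To {\em shrink} $B$ means to perform the contraction in (iii) and leave $h$ unmarked. For $S\subseteq U$, let
$\widehat w(S)$ be $w(S)$ plus the number of unmarked gates in $S$. Each vertex contributes at most $1$ to
$\widehat w$, and each unmarked vertex at most $0$.

In the next lemma we delete unmarked branches, and their negative weight pays for the deficiency that this creates.

\begin{lem}\label{chain}
Let $(U,A)$ be a piece with a marked vertex in $U$, and let $x,y\in A$ be distinct. If every branch containing a marked
vertex is adjacent to $x$ or $y$, then
\[
\lambda_U(x,y)\geq k-|A|+\min\{1,\widehat w(U)\}.
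\]
\end{lem}

\begin{proof}
Let $F$ be the piece, let $F'=F[U\cup\{x,y\}]+xy$, and let $K$ be the block of $F'$ containing $xy$. Since an
$(x,y)$-ear exists, $K$ is $2$-connected. Put $U_0=V(K)\setminus\{x,y\}$. Neither $x$ nor $y$ is a cut vertex of $F'$.
So each component of $F'-V(K)$ has exactly one neighbor in $K$, and this neighbor is in $U_0$. Such a component is a
branch adjacent to neither $x$ nor $y$. Hence all vertices of $U\setminus U_0$ are unmarked.

Let $\gamma$ be the number of unmarked gates. For each of them choose an attachment having it as the only neighbor.
These $\gamma$ attachments are distinct and have no marked neighbors. Suppose $j$ of them are in $\{x,y\}$. Then a
marked vertex of $U$ has at most $|A|-2-(\gamma-j)$ neighbors in $A\setminus\{x,y\}$. Pass from $F$ to $K$, with
parameter
\[
k'=k-|A|+2+\gamma-j .
\]
The deficiency of a marked vertex grows by at most the number of its neighbors in $U\setminus U_0$. So the total
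deficiency grows by at most $|U\setminus U_0|$, and the new weight of $U_0$ is at least $w(U)$.

If $x$ is a chosen attachment, then it has degree $2$ in $K$. In this case delete $x$ and let its gate take its place
as an end. Do the same for $y$. The hypotheses of Lemma~\ref{path} still hold, and the weight of the set of non-end
vertices does not decrease. Take the path given by that lemma and put back the $j$ deleted ends. We obtain
\[
\lambda_U(x,y)\geq j+k'-2+\min\{1,w(U)\}=k-|A|+\gamma+\min\{1,w(U)\}\geq k-|A|+\min\{1,\widehat w(U)\}. \qedhere
\]
\end{proof}

\subsection{Pieces of positive weight}

Li and Ning~\cite{LN} showed that a component in which most vertices have degree at least $k$ sends a fan with at least
$k$ edges to the cycle. We need more control over the ends of the long ears.

\begin{lem}\label{positive}
Let $(U,A)$ be a piece with $w(U)\geq 1$, and let $x\in A$. Then there is a nonempty set $Y\subseteq A-x$ such that
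\[
\lambda_U(a,y)\geq k-|Y|\qquad\text{for all $a\in A\setminus Y$ and $y\in Y$.}
\]
\end{lem}

\begin{proof}
We use induction on $|U|$, assuming only that $\widehat w(U)\geq 1$. This implies that $U$ has a marked vertex. If
every branch containing a marked vertex is adjacent to $x$, then $Y=A-x$ works by Lemma~\ref{chain}.

Otherwise let $B$ be an inclusion-minimal branch that contains a marked vertex and is not adjacent to $x$, say a branch
at $h$. Let $Y=A_B$, and let $\beta=\widehat w(B)$, computed in $(U,A)$. By Property~\ref{branch}(ii) and the choice of
$B$, every branch of the piece $(B,Y\cup\{h\})$ containing a marked vertex is adjacent to $h$. The gates of $(U,A)$
lying in $B$ are also gates of this piece. So by Lemma~\ref{chain},
\[
\lambda_B(h,y)\geq k-|Y|-1+\min\{1,\beta\}\qquad\text{for all $y\in Y$.}
\]
All neighbors of an attachment $a\in A\setminus Y$ lie in the connected set $U\setminus B$. Hence
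$\lambda_U(a,y)\geq\lambda_B(h,y)+1$. If $h$ is not a gate, then $a$ has a neighbor other than $h$, and
$\lambda_U(a,y)\geq\lambda_B(h,y)+2$. Thus $Y$ works if $\beta\geq 0$, and also if $\beta=-1$ and $h$ is not a gate.

In the remaining cases shrink $B$. Before shrinking, $B\cup\{h\}$ contributed at most $\beta+1$ to $\widehat w(U)$. If
$h$ was a gate, then $\beta+1\leq 0$ and $h$ now contributes $0$. If $h$ was not a gate, then $\beta+1\leq-1$ and $h$
now contributes at least $-1$. No other contribution decreases. So the induction hypothesis applies to the new piece,
and by Property~\ref{branch}(iii) the set it provides also works for $(U,A)$.
\end{proof}

\subsection{Pieces of arbitrary weight}

\begin{lem}\label{classes}
Let $t\geq 0$ be an integer, and let $(U,A)$ be a piece such that $U$ has a marked vertex and $w(U)\geq -t$. Then there
are an integer $m\geq 0$ and a partition of $A$ into nonempty classes $A_1,\ldots,A_q$, $q\geq 2$, such that with
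$\ell_i=\min\{2,|A_i|\}$,
\begin{enumerate}
\item[(a)] $m+\ell_1+\ldots+\ell_q\geq k-1-t$, and
\item[(b)] $\lambda_U(a,b)\geq m+\ell_i+\ell_j-1$ whenever $a\in A_i$, $b\in A_j$ and $i\neq j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be the piece. We use induction on $|U|$. If $|A|\geq k-1-t$, take $m=0$ and the partition into singletons. So
assume
\begin{equation}\label{fewA}
|A|\leq k-2-t .
\end{equation}
Call a branch {\em remote} if at least two attachments have no neighbor in it. If no remote branch has a marked vertex,
then Lemma~\ref{chain} gives $\lambda_U(a,b)\geq k-|A|-t$ for all distinct $a,b\in A$. In this case take the partition
into singletons and $m=k-1-t-|A|$.

Otherwise let $B$ be an inclusion-minimal remote branch with a marked vertex, say a branch at $h$. If $w(B)\leq -t-2$,
then shrinking $B$ gives a piece of weight $w(U)-w(B)-w(h)-1\geq 0$. This piece has a marked vertex, and we are done by
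induction and Property~\ref{branch}(iii). So assume
\begin{equation}\label{wB}
w(B)\geq -t-1 .
\end{equation}

Since $B$ is connected, $h$ lies in a unique block $K$ of $F[B\cup\{h\}]$; possibly $K$ is a single edge. Put
$T_h=U\setminus B$. For $v\in V(K)-h$, let $T_v$ consist of $v$ and all vertices that $v$ separates from $h$ in
$F[B\cup\{h\}]$. The sets $T_v$, $v\in V(K)$, are connected and partition $U$, and the only edges between them are
those of $K$. For $v\neq h$, each component of $F[T_v]-v$ is a remote branch properly contained in $B$. Therefore
\begin{equation}\label{inK}
\text{all marked vertices of $B$ lie in $K$.}
\end{equation}

Let $A(v)$ be the set of attachments all of whose neighbors are in $T_v$. Let $I=\{v\in V(K):|A(v)|\geq 2\}$ and
$g=|I|$. Since $B$ is remote, $h\in I$. Our classes are the $g$ sets $A(v)$ with $v\in I$, and one singleton for each
remaining attachment. Let $p$ be the number of these singletons. Some attachment has a neighbor in $B$, so there are at
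least two classes. Put
\[
m=k-1-t-2g-p .
\]
Then (a) holds. Since $2g+p\leq|A|$, \eqref{fewA} gives $m\geq 1$.

We claim that
\begin{equation}\label{left}
\text{$V(K)\setminus I$ contains a marked vertex.}
\end{equation}
Suppose not. Then by~\eqref{inK} all marked vertices of $B$ lie in $I-h$. Let $v$ be one of them. By~\eqref{wB},
\[
-t-1\leq w(B)\leq 2(g-1)-|B|-D_F(v).
\]
The vertex $v$ has at most $|B|$ neighbors in $U$, and none in the $g-1$ classes $A(v')$ with $v'\in I-v$. Hence
\[
k\leq D_F(v)+d_F(v)\leq D_F(v)+|B|+|A|-2(g-1)\leq|A|+t+1 .
\]
This contradicts~\eqref{fewA} and proves~\eqref{left}.

To verify (b), let $a\in A_i$ and $b\in A_j$ with $i\neq j$. We build a graph $K'$ from $K$. If $a\in A(v)$ for some
$v\in I$, let $x=v$. Otherwise add a new vertex $x$, adjacent to every $v\in V(K)$ such that $a$ has a neighbor in
$T_v$. Define $y$ from $b$ in the same way. Exactly $o=\ell_i+\ell_j-2$ of $x,y$ are vertices of $K$. No set $A(v)$
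contains both $a$ and $b$. So there are distinct $v,v'\in V(K)$ such that $a$ has a neighbor in $T_v$ and $b$ has a
neighbor in $T_{v'}$. It follows that $x\neq y$ and that $K'+xy$ has no cut vertex. By~\eqref{left} it has at least
three vertices, so it is $2$-connected.

Unmark the vertices of $I$, and compute weights in $K'$ with parameter $k'=k-(p-2+o)$. Let $v\in V(K)\setminus I$. The
only attachments adjacent to $v$ in $F$ are among the $p$ singletons, and $2-o$ of the singletons are represented in
$K'$ by $x$ or $y$. So the deficiency of $v$ grows by at most $|T_v|-1$, and by~\eqref{inK} the new weight of $v$ is at
least $w(T_v)$. The new weight of $v\in I-h$ is $-1\geq w(T_v)-2$, and that of $h$ is $-1$. By~\eqref{wB}, the new
weight of $V(K')\setminus\{x,y\}$ is at least
\[
w(B)-2(g-1)-1+o\geq o-t-2g .
\]
Note that $o-t-2g\leq 0$. By~\eqref{left} and Lemma~\ref{path}, $K'$ has an $(x,y)$-path with at least
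$k'-2+o-t-2g=m+1$ inner vertices. Its part in $K$ is a path on at least $m+1+o\geq 2$ vertices. If this part runs from
$z$ to $z'$, then we can extend it through $T_z$ to $a$ and through $T_{z'}$ to $b$. Hence
$\lambda_U(a,b)\geq m+1+o=m+\ell_i+\ell_j-1$.
\end{proof}

\section{The Main Lemma}\label{smainlemma}

In this section and the next, $G$, $X$, $e$ and $C$ are as in Theorem~\ref{main}, and $c=c(G)\leq 2k-1$.

\subsection{Components outside the cycle}

Subdivide $e$ by $c-|V(C)|$ new vertices, and call the resulting $2$-connected graph $G'$. We keep the name $C$ for the
subdivided cycle. It has length $c$, and by the choice of $C$ it is a longest cycle of $G'$. The old vertices keep
their marks and weights. The new vertices are given weight $0$.

\begin{claim}\label{subdiv}
Let $U\subseteq V(G')$ be connected, with at least two vertices of $G'$ outside $U$. Then Lemmas~\ref{positive}
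and~\ref{classes} hold with these weights for the piece formed by the edges meeting $U$.
\end{claim}

\begin{proof}
Under the hypothesis of either lemma, $U$ contains a vertex of $X$. So each maximal path of new vertices in $U$ is
adjacent to an old vertex of $U$. Replace each such path by an edge joining its two outside neighbors. No parallel
edges arise, since $G$ is simple. We get a piece with the same attachments, in which the old vertices of $U$ have the
same degrees as in $G$. Its weight is $w(U)$, and each of its ears lifts to an ear through $U$ that is at least as
long.
\end{proof}

Fix an orientation of $C$. The attachments of a component $H$ of $G'-V(C)$ divide $C$ into arcs. Since $C$ is a longest
cycle,
\begin{equation}\label{gap}
\text{the arc from an attachment $a$ to the next attachment $b$ has at least $\lambda_H(a,b)\geq 1$ inner vertices.}
\end{equation}

The next lemma is the argument of Li and Ning for Theorem~\ref{LNcycle}, now with deficiency allowed.

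\begin{lem}\label{outside}
Every component $H$ of $G'-V(C)$ has $w(H)\leq 0$.
\end{lem}

\begin{proof}
Suppose $w(H)\geq 1$. Let $A$ be the set of attachments of $H$, and let $Y$ be given by Lemma~\ref{positive}. At least
two of the $|A|$ arcs have exactly one end in $Y$. By~\eqref{gap} and $|A|\geq|Y|+1$,
\[
c\geq|A|+2(k-|Y|)+(|A|-2)\geq 2k,
\]
a contradiction.
\end{proof}

\subsection{Compatible segments}

Since $X\not\subseteq V(C)$, we can fix a component $H$ of $G'-V(C)$ that contains a marked vertex. Let $A$ be its set
of attachments.

\begin{definition}
For $a\in A$ and $s\geq 1$, let $R(a,s)$ be the set of the $s$ vertices that follow $a$ on $C$. We call it a
{\bf segment} if it is disjoint from $A$. The {\bf region} of a segment $R$ is the union of $R$ and all components of
$G'-V(C)$ that have a neighbor in $R$. A segment is {\bf positive} if its region has weight at least $1$. Segments
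$R(a,s)$ and $R(b,s')$ are {\bf compatible} if $a\neq b$ and $s+s'\leq\lambda_H(a,b)+1$.
\end{definition}

Every region is connected and disjoint from $H$, and its outside neighbors lie on $C$.

The proof below adapts the classical count of crossing neighbors of the two ends of a path, due to P\'osa~\cite{Posa}
and Bondy~\cite{Bondy} and used for bipartite graphs in~\cite{KL}. Here each end is replaced by a whole region.

\begin{lem}[Main Lemma]\label{mainlemma}
The regions of two compatible segments are disjoint, and at most one of the two segments is positive.
\end{lem}

\begin{proof}
For $i=1,2$, let $R_i=R(a_i,s_i)$ be the segments, let $U_i$ be the region of $R_i$, and let $r_i$ be the vertex that
follows $R_i$ on $C$. Then $C-R_1-R_2$ consists of a path $M_1$ from $r_1$ to $a_2$ and a path $M_2$ from $r_2$ to
$a_1$; either may be a single vertex. Let $Q$ be the path that goes from $r_1$ along $M_1$ to $a_2$, then along a
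longest ear through $H$ to $a_1$, and then backwards along $M_2$ to $r_2$. It is disjoint from $U_1\cup U_2$, and
\begin{equation}\label{Q}
|V(Q)|=c-s_1-s_2+\lambda_H(a_1,a_2)\geq c-1 .
\end{equation}
Write $u<v$ if $u$ comes before $v$ on $Q$.

If $U_1\cup U_2$ were connected, then a path in it between the last vertices of $R_1$ and $R_2$ would close $Q$ to a
cycle of length at least $c+1$. So $U_1$ and $U_2$ are disjoint and no edge joins them. In particular, the set $N_i$ of
attachments of $U_i$ lies in $V(M_1)\cup V(M_2)$. It contains $a_i$ and $r_i$.

For distinct $u,v\in N_i$, let $E_i[u,v]$ be a longest $(u,v)$-ear through $U_i$. For $u\in N_2$ and $v\in N_1$ with
$u<v$, consider the cycle
\[
C_{u,v}=Q[r_1,u]\cup E_2[u,r_2]\cup Q[r_2,v]\cup E_1[v,r_1].
\]
If $u$ and $v$ were consecutive on $Q$, then $C_{u,v}$ would be longer than $C$ by~\eqref{Q}. Hence
\begin{equation}\label{nocross}
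\text{the predecessor on $Q$ of a vertex of $N_1$ is never in $N_2$.}
\end{equation}

Suppose both segments are positive. By Lemma~\ref{positive}, there are nonempty sets $Y_i\subseteq N_i-r_i$ such that
$E_i[u,v]$ has at least $k-|Y_i|$ inner vertices whenever exactly one of $u,v$ is in $Y_i$. Call these ears {\em long}.
In each case below we find a cycle that contains a long ear through $U_1$, a long ear through $U_2$, and at least
$|Y_1|+|Y_2|$ vertices of $Q$. Such a cycle has length at least $2k$, a contradiction.

\medskip
{\bf Case 1:} There are $u\in Y_2$ and $v\in Y_1$ with $u<v$. Choose them as close as possible on $Q$, so that no
vertex of $Y_1\cup Y_2$ lies strictly between them. Both ears of $C_{u,v}$ are long. This cycle contains $Y_2$, the
vertex $r_2$, and the predecessors on $Q$ of the vertices of $Y_1-v$. These predecessors exist since $r_1\notin Y_1$.
By~\eqref{nocross} and $r_2\notin Y_2$, we have listed $|Y_1|+|Y_2|$ distinct vertices of $Q$.

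\medskip
{\bf Case 2:} $v\leq u$ for all $v\in Y_1$ and $u\in Y_2$. Then $|Y_1\cap Y_2|\leq 1$. Also $Y_1\subseteq V(M_1)$ or
$Y_2\subseteq V(M_2)$. Exchanging the indices $1$ and $2$ reverses $Q$, so we may assume $Y_2\subseteq V(M_2)$. Let $z$
be the last vertex of $Y_2$ on $Q$. Since $a_2\in V(M_1)$, the ear $E_2[a_2,z]$ is long.

{\bf Case 2.1:} $Y_1$ meets $M_2$. Let $v$ be the first vertex of $Y_1\cap V(M_2)$ on $Q$. The cycle
\[
Q[r_1,a_2]\cup E_2[a_2,z]\cup Q[z,v]\cup E_1[v,r_1]
\]
has two long ears. It contains $Y_1\cup Y_2$ and the vertex $r_1\notin Y_1\cup Y_2$.

{\bf Case 2.2:} $Y_1\subseteq V(M_1)$. Then $a_1\notin Y_1$ and $Y_1\cap Y_2=\emptyset$. Let $v$ be the first vertex of
$Y_1$ on $Q$. The cycle
\[
Q[v,a_2]\cup E_2[a_2,z]\cup Q[z,a_1]\cup E_1[a_1,v]
\]
has two long ears and contains $Y_1\cup Y_2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{smain}

Let $t=-w(H)$. By Lemma~\ref{outside}, $t\geq 0$. Apply Lemma~\ref{classes} to $(H,A)$, obtaining $m$, the classes
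$A_1,\ldots,A_q$ and the numbers $\ell_1,\ldots,\ell_q$. Put $L=m+\ell_1+\ldots+\ell_q$, so that $L\geq k-1-t$.

Since $q\geq 2$, each class $A_i$ has a vertex $a_i$ such that the next attachment along $C$ is in another class.
By~\eqref{gap} and Lemma~\ref{classes}(b), the following hold.
\begin{enumerate}
\item[(S1)] $R(a_i,s)$ is a segment for $1\leq s\leq m+\ell_i$.
\item[(S2)] If $a\in A_i$, $b\in A_j$, $i\neq j$ and $s+s'\leq m+\ell_i+\ell_j$, then segments $R(a,s)$ and $R(b,s')$
are compatible.
\item[(S3)] The sets $R(a,1)$, $a\in A$, are pairwise compatible segments.
\end{enumerate}

\begin{claim}\label{family}
There is a family of pairwise compatible segments, none of them positive, with at least $L-1$ vertices in total.
\end{claim}

\begin{proof}
If no segment in (S1) is positive, take $R(a_1,m+\ell_1)$ and $R(a_i,\ell_i)$ for $2\leq i\leq q$. Otherwise renumber
the classes so that $R(a_1,s)$ is positive for some $s\leq m+\ell_1$, and take the least such $s$.

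\medskip
{\bf Case 1:} $s\geq\ell_1$. Let $s'=m+\ell_1+\ell_2-s$. Then $\ell_2\leq s'\leq m+\ell_2$. By (S2), the segments
\[
R(a_1,s),\quad R(a_2,s'),\quad R(a_3,\ell_3),\ \ldots,\ R(a_q,\ell_q)
\]
are pairwise compatible, and they have $L$ vertices in total. By the Main Lemma, only the first is positive. If $s=1$,
discard it. If $s\geq 2$, replace it by $R(a_1,s-1)$, which is not positive by the choice of $s$.

\medskip
{\bf Case 2:} $s<\ell_1$. Then $s=1$ and $\ell_1=2$, so there is $a'\in A_1-a_1$. The segments
\[
R(a',1),\quad R(a_2,m+\ell_2),\quad R(a_3,\ell_3),\ \ldots,\ R(a_q,\ell_q)
\]
have $L-1$ vertices in total. By (S2) and (S3), they are compatible with each other and with the positive segment
$R(a_1,1)$. By the Main Lemma, none of them is positive.
\end{proof}

Take the family from Claim~\ref{family}. Its regions are pairwise disjoint by the Main Lemma, and they are disjoint
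from $H$. So $V(G')$ is partitioned into
\begin{itemize}
\item these regions, each of weight at most $0$;
\item at most $c-(L-1)$ further vertices of $C$, each of weight at most $1$;
\item the component $H$, of weight $-t$;
\item the remaining components of $G'-V(C)$, each of weight at most $0$ by Lemma~\ref{outside}.
\end{itemize}
The new vertices of $G'$ have weight $0$. Therefore
\[
2|X|-n-D(G,X)=w(V(G'))\leq c-(L-1)-t\leq c-k+2,
\]
which is~\eqref{emain}. \qed

\section{Proofs for long cycles and paths: Theorem~\ref{strong} and Corollary~\ref{pathcor}}\label{slast}

{\bf Proof of Theorem~\ref{strong}.}
Suppose $c(G)<\min\{n,2k\}$. Let $X$ be the set of vertices of degree at least $k-1$. Then $|X|=n_{k-1}(G)$ and
$D(G,X)=n_{k-1}(G)-n_k(G)$. So
\[
2|X|-D(G,X)=n_{k-1}(G)+n_k(G)\geq n+k+2>n+c(G)-k+2,
\]
and~\eqref{emain} fails. By Theorem~\ref{main}, every edge of $G$ lies on a cycle that contains $X$. In particular,
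$|X|\leq c(G)<n$, so some edge has an end $v\notin X$. A cycle through this edge and $X$ has at least $|X|+1\geq 2k$
vertices, a contradiction. \qed

\medskip\noindent
{\bf Proof of Corollary~\ref{pathcor}.}
Since $G$ has a vertex of degree at least $k$, we have $n\geq k+1$. The graph $G^+=G\vee K_1$ is $2$-connected, has
$n+1$ vertices, and satisfies
\[
n_{k+1}(G^+)=n_k(G)+1\geq\max\Big\{2(k+1)-1,\ \frac{(n+1)+(k+1)}{2}+1\Big\}.
\]
By Corollary~\ref{HJcor}, $G^+$ has a cycle of length at least $\min\{n+1,2k+2\}$. The vertices of $G$ on this cycle
span a path of the required order. \qed

\begin{thebibliography}{99}

\bibitem{Bondy} J.~A. Bondy, Large cycles in graphs, {\em Discrete Math.} 1 (1971), 121--132.

\bibitem{BM} J.~A. Bondy and U.~S.~R. Murty, {\em Graph Theory with Applications}, Macmillan, London, 1976.

\bibitem{Dirac} G.~A. Dirac, Some theorems on abstract graphs, {\em Proc. London Math. Soc.} (3) 2 (1952), 69--81.

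\bibitem{EG} P. Erd\H os and T. Gallai, On maximal paths and circuits of graphs, {\em Acta Math. Acad. Sci. Hungar.}
10 (1959), 337--356.

\bibitem{GTH} Z. Gan, Z. Tan and Y. Huang, An extremal question of Erd\H os et al.\ on cycles, arXiv:2611.22824.

\bibitem{HJ} R. H\"aggkvist and B. Jackson, A note on maximal cycles in 2-connected graphs, {\em Ann. Discrete Math.}
27 (1985), 205--208.

\bibitem{KL} A. Kostochka and R. Luo, On $r$-uniform hypergraphs with circumference less than $r$, arXiv:1807.04683.

\bibitem{LMN} B. Li, J. Ma and B. Ning, Extremal problems of Erd\H os, Faudree, Schelp and Simonovits on paths and
cycles, {\em J. Combin. Theory Ser. B} 154 (2022), 60--79.

\bibitem{LN} B. Li and B. Ning, A strengthening of Erd\H os--Gallai theorem and proof of Woodall's conjecture,
{\em J. Combin. Theory Ser. B} 146 (2021), 76--95; arXiv:2002.04198.

\bibitem{HLi} H. Li, On a conjecture of Woodall, {\em J. Combin. Theory Ser. B} 86 (2002), 172--185.

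\bibitem{Posa} L. P\'osa, On the circuits of finite graphs, {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8
(1963), 355--361.

\bibitem{Woodall} D.~R. Woodall, Maximal circuits of graphs II, {\em Studia Sci. Math. Hungar.} 10 (1975), 103--109.

\bibitem{Zhu} X. Zhu, E. Gy\H ori, Z. He, Z. Lv, N. Salia and C. Xiao, Stability version of Dirac's theorem and its
applications for generalized Tur\'an problems, arXiv:2207.12465.

\end{thebibliography}

\end{document}
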